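\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}

\begin{document}

\title[The two weight theorem for square functions]{The sharp decay condition in the two weight theorem for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacey and Li proved that the $A_2$ condition and testing on cubes characterize the two weight inequality for the Poisson $g$-function. We show that these two conditions suffice for every square function with a standard kernel and decreasing radial majorant $\Phi$ if and only if
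\[
\int_{\bbR^n}\Phi(|x|)\,|x|^n\,dx<\infty .
\]
Finitely many homogeneous terms of slower decay may be added to the kernel, so the Poisson case is included. When the integral diverges, we give a counterexample with a smooth convolution kernel, in which testing holds on all bounded sets.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\sigma$ and $w$ be \emph{weights} on $\bbR^n$, that is, locally finite positive Borel measures. A Borel function $s_t(x,y)$, with values in a separable Banach space, is a \emph{standard kernel} if for some $0<\alpha\le1$,
\begin{equation}\label{e:standard}
|s_t(x,y)|\lesssim\frac{t^\alpha}{(t+|x-y|)^{n+\alpha}},\qquad
|s_t(x,y)-s_t(x,y')|\lesssim\frac{|y-y'|^\alpha}{(t+|x-y|)^{n+\alpha}},
\end{equation}
the latter for $|y-y'|\le t$. No cancellation, and no regularity in $x$, is assumed. Set
\[
\theta_t\mu(x)=\int s_t(x,y)\,d\mu(y),\qquad
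g_s(\mu)(x)=\Bigl(\int_0^\infty|\theta_t\mu(x)|^2\,\frac{dt}t\Bigr)^{1/2}.
\]
The basic example is $s_t(x,y)=\psi_t(x-y)$, with $\psi_t=t^{-n}\psi(\cdot/t)$. Let $\mathcal G$, $\mathscr A_2$ and $\mathscr T$ be the best constants in
\begin{gather}
\|g_s(f\sigma)\|_{L^2(w)}\le\mathcal G\|f\|_{L^2(\sigma)},\label{e:g}\\
\sigma(I)\,w(I)\le\mathscr A_2|I|^2,\label{e:A2}\\
\iint_{Q(I)}|\theta_t(\mathbf 1_I\sigma)|^2\,dw\,\frac{dt}t\le\mathscr T^2\sigma(I),\qquad Q(I):=I\times(0,l(I)].\label{e:testing}
\end{gather}
Here $I$ ranges over half-open cubes with sides parallel to the axes. The function $f$ has compact support, so that $\theta_t(f\sigma)$ is an absolutely convergent integral.

Lacey and Li \cite{LL} proved that $\mathcal G\simeq\mathscr A_2^{1/2}+\mathscr T$ when $s_t=t\nabla_{x,t}P_t$, with $P_t$ the Poisson kernel. We determine how much decay makes this theorem true for a general kernel. Given a non-increasing $\Phi:[0,\infty)\to(0,\infty)$, say that $s$ has \emph{majorant} $\Phi$ if $|s_t(x,y)|\lesssim t^{-n}\Phi(|x-y|/t)$.

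\begin{theorem}\label{t:main}
For $n\ge1$, the following are equivalent.
\begin{enumerate}
\item Every standard kernel with majorant $\Phi$ satisfies $\mathcal G\lesssim\mathscr A_2^{1/2}+\mathscr T$, uniformly over all pairs of weights.
\item The majorant has a finite moment of order $n$:
\begin{equation}\label{e:moment}
\int_{\bbR^n}\Phi(|x|)\,|x|^n\,dx<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

For $\Phi(r)=(1+r)^{-\gamma}$ the condition is $\gamma>2n$, and the endpoint fails. All Schwartz kernels are covered, in particular those coming from the heat semigroup. The Poisson kernel decays too slowly, but its tail has a special form, which the next theorem allows.

\begin{theorem}\label{t:tails}
Let $s$ be a standard kernel, and let $\Phi$ satisfy \eqref{e:moment}. Suppose that there are $a_1,\dots,a_N>0$ and functions $k_1,\dots,k_N$ with
\begin{equation}\label{e:tails}
\Bigl|s_t(x,y)-\sum_{j=1}^Nt^{a_j}k_j(x,y)\Bigr|\lesssim t^{-n}\Phi(|x-y|/t),\qquad |x-y|\ge t .
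\end{equation}
Then $\mathcal G\lesssim\mathscr A_2^{1/2}+\mathscr T$.
\end{theorem}

Always $\mathscr T\le\mathcal G$, and Lemma~\ref{l:A2} gives $\mathscr A_2^{1/2}\lesssim\mathcal G$ for non-degenerate convolution kernels. So Theorem~\ref{t:tails} contains the theorem of Lacey and Li. It also applies to each single derivative of $P_t$, of any order, and to the area integral.

The negative half of Theorem~\ref{t:main} holds in a strong form. Write $[t]=2^{\lfloor\log_2t\rfloor}$.

\begin{theorem}\label{t:example}
Suppose that \eqref{e:moment} fails. There is a real $\psi\in C^\infty(\bbR^n)$, of integral zero, with $|\psi(x)|\lesssim\Phi(|x|)$ and
\begin{equation}\label{e:symbol}
|\nabla^k\psi(x)|\le C_{k,\epsilon}(1+|x|)^{-2n-k+\epsilon},\qquad k\ge0,\ \epsilon>0,
\end{equation}
and there are weights with disjoint supports, such that $\mathscr A_2<\infty$,
\[
\|g_s(\mathbf 1_E\sigma)\|_{L^2(w)}^2\lesssim\sigma(E)\qquad\text{for all bounded Borel sets }E,
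\]
and $\mathcal G=\infty$. Here $s_t(x,y)=\psi_t(x-y)$ if $n\ge2$, or if $n=1$ and $r^2\Phi(r)$ is unbounded. In the remaining case $s_t(x,y)=\psi_{[t]}(x-y)$.
\end{theorem}

In that remaining case $g_s$ is the square function with dyadic scales. We do not know if there is also an example with continuous scales.

Testing conditions go back to Sawyer \cite{Saw}. The dyadic square function was treated by Nazarov-Treil-Volberg \cite{NTV1}, and for general exponents by Vuorinen \cite{Vu}. For one measure with a growth condition, general kernels were treated by Martikainen-Mourgoglou \cite{MM}. With two arbitrary weights, the difficulty is the tail of the kernel. Lacey and Li use the positivity of the tail of $\partial_tP_t$ to obtain the pivotal condition of \cite{NTV3}. Cao-Li-Xue \cite{CLX} do the same for $g_\lambda^*$ and fractional Poisson kernels. The rest of the argument in \cite{LL} is written for Wilson's class $\mathcal U_{1,1}$ \cite{W}. For $n\ge2$ our example lies in $\mathcal U_{1,1}$, so the theorem itself does not extend to that class.

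The rate $|x|^{-2n}$ also appears in the two weight theorem for the Riesz transform of Li-Shen-Volberg-Wick \cite{LSVW}, extended to $L^p$ in \cite{LSSW}. There, smoothness of the kernel and higher order cancellation are used to produce enough decay. Theorem~\ref{t:example} shows that in our setting smoothness cannot replace decay.

The proof of sufficiency uses no pivotal condition. Each cube $J$ is estimated either through the measure inside it, or through the measure outside it; a related alternative is used in \cite{LSVW}. Here the choice, at height $t$, is made by comparing $\sigma(J)w(J)$ with $t^{2n}$. Random grids \cite{NTV2} are used only to prove one lemma on smooth averages. This avoids the loss of decay that comes with the usual good cubes.

The counterexample places $w$ where the main part of the kernel does not see $\sigma$, as in the example of Lacey-Sawyer-Uriarte-Tuero \cite{LSU}. It uses periodic repetition in the manner of the remodeling of Bourgain and Nazarov, see \cite{KT}. It is organized as a double induction, like the Hart-Sharir construction \cite{HS} of long Davenport-Schinzel sequences.

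Smooth averages are introduced in \S\ref{s:grids}, and necessity of $A_2$ is discussed in \S\ref{s:nec}. Sufficiency in Theorem~\ref{t:main} occupies \S\ref{s:core} and \S\ref{s:elem}. Theorem~\ref{t:example} is proved in \S\ref{s:example}, and Theorem~\ref{t:tails} in \S\ref{s:classical}.

\section{Random Grids, Smooth Averages}\label{s:grids}

Write $\|\cdot\|_\sigma$ for the $L^2(\sigma)$ norm. For $E\subset\bbR^{n+1}_+$, write $\|h\|_E^2=\iint_E|h|^2\,dw\,dt/t$. Fix a cube $J_0$, with side length a power of $2$, which contains the support of $f$. By monotone convergence, it is enough to bound $\|\theta(f\sigma)\|_{Q(J_0)}$ uniformly in $J_0$. Let $\mathcal D$ be the dyadic subcubes of $J_0$, and $J^{(k)}$ the $k$-th ancestor of $J$. The regions $W_R=R\times(l(R)/2,l(R)]$, $R\in\mathcal D$, partition $Q(J_0)$.

For $J\in\mathcal D$ define
\[
\chi_J=\int_2^32(3-\lambda)\mathbf 1_{\lambda J}\,d\lambda,\qquad
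m_J=\int\chi_J\,d\sigma,\qquad F_J=\frac1{m_J}\int f\chi_J\,d\sigma,
\]
with $F_J=0$ if $m_J=0$. Then $\mathbf 1_{2J}\le\chi_J\le\mathbf 1_{3J}\le\chi_{J^{(1)}}$, and $\chi_J^{1/2}$ is Lipschitz with constant $2/l(J)$. Since $\chi_J$ is an average of indicators of cubes containing $J$, the testing condition gives
\begin{equation}\label{e:smoothtest}
\|\theta(\chi_J\sigma)\|_{Q(J)}^2\le\mathscr T^2m_J .
\end{equation}

The averages $F_J$ behave like a martingale. Fix a power of two $C_0\ge20n$, and put $J^*=4C_0J$.

\begin{lemma}\label{l:averages}
There are numbers $\mathcal E(J)\ge0$ with $\sum_{J\in\mathcal D}\mathcal E(J)\lesssim\|f\|_\sigma^2$, for which these estimates hold.
\begin{enumerate}
\item If $J\subset J'$, then $m_J|F_J-F_{J'}|^2\lesssim\sum_{J\subset K\subset J'}\mathcal E(K)$.
\item If $|b|\le\chi_J$ and $|b(y)-b(y')|\le(|y-y'|/l(J))^{\alpha/2}$ for all $y,y'$, then
\[
\Bigl|\int b\,(f-F_J)\,d\sigma\Bigr|^2\lesssim\sigma(J^*)\,\mathcal E(J).
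\]
\item If $\mu_J\ge0$ and $\sum_{K\subset J}\mu_K\le m_J$ for all $J\in\mathcal D$, then $\sum_J\mu_J|F_J|^2\lesssim\|f\|_\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the standard dyadic grid, translated by a uniformly distributed vector in $[0,C_0l(J_0))^n$. For $L\in\mathcal R$, let $E_Lf$ and $\Delta_Lf$ be the average and the martingale difference with respect to $\sigma$. For $J\in\mathcal D$, let $I_J\in\mathcal R$ be the cube of side $C_0l(J)$ containing the center of $J$. Call $J$ \emph{good} if $5J\subset I_J$. This has probability at least $1-5n/C_0\ge3/4$. Set
\[
e(J)=\sum_{L\in\mathcal R,\ L\subset J^*}\Bigl[\frac{l(L)}{l(J)}\Bigr]^{\alpha/2}\|\Delta_Lf\|_\sigma^2,\qquad\mathcal E(J)=\mathbb E\,e(J).
\]
A given $L$ occurs only if $l(J)\gtrsim l(L)$, and for boundedly many $J$ of each size. Hence $\sum_Je(J)\lesssim\|f\|_\sigma^2$.

Suppose that $J$ is good. On $I_J$ we have $f-E_{I_J}f=\sum_{j\ge0}h_j$, where $h_j$ is the sum of $\Delta_Lf$ over $L\subset I_J$ of side $2^{-j}l(I_J)$. On such an $L$, the Lipschitz bound on $\chi_J^{1/2}$ gives $0\le\chi_J-\inf_L\chi_J\lesssim2^{-j}\chi_J^{1/2}$. Since $\Delta_Lf$ has integral zero, $|\int\chi_Jh_j\,d\sigma|\lesssim2^{-j}m_J^{1/2}\|h_j\|_\sigma$. Summing in $j$,
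\begin{equation}\label{e:compare}
m_J|F_J-E_{I_J}f|^2\lesssim e(J).
\end{equation}

For (1), both $J$ and $J'$ are good with probability at least $1/2$. In that event $I_J\subset I_{J'}$, and by orthogonality
\[
m_J|E_{I_J}f-E_{I_{J'}}f|^2\le\sum_{I_J\subsetneq L\subset I_{J'}}\|\Delta_Lf\|_\sigma^2\lesssim\sum_{J\subset K\subset J'}e(K).
\]
Combine this with \eqref{e:compare} for $J$ and $J'$, using $m_J\le m_{J'}$, and take expectations.

For (2), if $J$ is good then $|\int bh_j\,d\sigma|\lesssim2^{-j\alpha/2}\sigma(J^*)^{1/2}\|h_j\|_\sigma$. The sum over $j$ is $\lesssim(\sigma(J^*)e(J))^{1/2}$. By \eqref{e:compare}, so is $|F_J-E_{I_J}f|\int|b|\,d\sigma$. Take expectations.

For (3), by \eqref{e:compare} and $\mu_J\le m_J$, it suffices to bound $\sum_{J\text{ good}}\mu_J|E_{I_J}f|^2$ for each grid $\mathcal R$. Fix $I\in\mathcal R$, and let $K$ run over the maximal cubes of $\mathcal D$ with $5K\subset I$. Either the only such cube is $J_0$, or $\dist(y,I^c)\simeq l(K)$ for all $y\in3K$. So the cubes $3K$ have bounded overlap, and
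\[
\sum_{J\text{ good},\ I_J\subset I}\mu_J\le\sum_K\sigma(3K)\lesssim\sigma(I).
\]
The dyadic Carleson embedding theorem now applies.
\end{proof}

On $W_R$ we replace $f$ by the function
\begin{equation}\label{e:fR}
f_R=\sum_{k\ge0}F_{R^{(k)}}\varphi_{R,k},\qquad
\varphi_{R,0}=\chi_R,\quad\varphi_{R,k}=\chi_{R^{(k)}}-\chi_{R^{(k-1)}},
\end{equation}
where the sum stops at $R^{(k)}=J_0$. Sufficiency in Theorem~\ref{t:main} follows from the two estimates
\begin{align}
\sum_{R\in\mathcal D}\|\theta(f_R\sigma)\|_{W_R}^2&\lesssim(\mathscr A_2+\mathscr T^2)\|f\|_\sigma^2,\label{e:core}\\
\sum_{R\in\mathcal D}\|\theta((f-f_R)\sigma)\|_{W_R}^2&\lesssim\mathscr A_2\|f\|_\sigma^2.\label{e:elem}
\end{align}

\section{Necessary Conditions}\label{s:nec}

The norm inequality can imply $A_2$ only for kernels that are non-degenerate in some sense. Either of the following assumptions is enough.

\begin{lemma}\label{l:A2}
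Let $s_t(x,y)=\psi_t(x-y)$ be a standard kernel. Then $\mathscr A_2\lesssim\mathcal G^2$ if $\psi(0)\ne0$. The same holds if $\psi$ vanishes identically on no ray from the origin, and $\sigma,w$ have no common point mass.
\end{lemma}

\begin{proof}
In the first case, $|\psi((x-y)/t)-\psi(0)|\le\frac12|\psi(0)|$ for $x,y\in I$ and $t\ge Cl(I)$. So $g_s(\mathbf 1_I\sigma)\gtrsim\sigma(I)/|I|$ on $I$, which gives the claim.

In the second case, $z\mapsto(\psi_t(z))_{t>0}$ is a continuous and nowhere vanishing map from $\bbR^n\setminus\{0\}$ to $L^2(dt/t)$. By compactness and scaling, there is an $M$ with this property: if $L,L'$ are cubes of side $l$, at distance $\rho\ge Ml$, then $g_s(\mathbf 1_L\sigma)\gtrsim\sigma(L)\rho^{-n}$ on $L'$. Hence $\sigma(L)w(L')\lesssim\mathcal G^2\rho^{2n}$. The diagonal is null for $\sigma\times w$. The rest of $I\times I$ is covered by products $L\times L'$ of dyadic subcubes of $I$ with $Ml\le\rho\lesssim Ml$, and $O(2^{jn})$ of these have $l=2^{-j}l(I)$. Therefore $\sigma(I)w(I)\lesssim\mathcal G^2|I|^2\sum_{j\ge0}2^{-jn}$.
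\end{proof}

\section{The Proof of Sufficiency: The Core}\label{s:core}

We prove \eqref{e:core}. Multiplying $w$ by a constant, we can assume that $\mathscr A_2=1$. The moment condition is used only in the next lemma.

\begin{lemma}\label{l:tail}
If $(x,t)\in Q(J)$, then $\ w(J)\int_{\bbR^n\setminus2J}|s_t(x,y)|\,d\sigma(y)\lesssim t^n$.
\end{lemma}

\begin{proof}
For $i\ge0$ put $r_i=2^{i-1}l(J)/t$. On $2^{i+2}J\setminus2^{i+1}J$ we have $|x-y|\ge r_it$, while $w(J)\sigma(2^{i+2}J)\le(8r_it)^{2n}$. So the left side is at most a constant times
\[
t^n\sum_{i\ge0}\Phi(r_i)r_i^{2n}\lesssim t^n\int_0^\infty\Phi(r)r^{2n-1}\,dr. \qedhere
\]
\end{proof}

Set $\pi(J)=m_Jw(J)$, which increases with $J$. For $R\in\mathcal D$, let $\widetilde R$ be the smallest $J\in\mathcal D$ with $J\supset R$ and $\pi(J)>|R|^2$. If there is none, let $\widetilde R=J_0$. With $d_J=F_J-F_{J^{(1)}}$, summation by parts in \eqref{e:fR} gives
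\begin{equation}\label{e:split}
f_R=F_{\widetilde R}\,\chi_{J_0}
+\sum_{\substack{R\subset J\subsetneq J_0\\ \pi(J)\le|R|^2}}d_J\chi_J
-\sum_{\substack{R\subset J\subsetneq J_0\\ \pi(J)>|R|^2}}d_J(\chi_{J_0}-\chi_J).
\end{equation}

\subsection{The Paraproduct Estimate}
The first term of \eqref{e:split} contributes $\sum_K\mu_K|F_K|^2$, where
\[
\mu_K=\sum_{R\,:\,\widetilde R=K}\|\theta(\chi_{J_0}\sigma)\|_{W_R}^2 .
\]
By Lemma~\ref{l:averages}(3), we need $\sum_{K\subset J}\mu_K\lesssim(1+\mathscr T^2)m_J$. For $J=J_0$ this is \eqref{e:smoothtest}. If $J\ne J_0$ and $\widetilde R\subset J$, then $R\subset J$ and $|R|^2<\pi(J)$. Write $\chi_{J_0}=\chi_J+(\chi_{J_0}-\chi_J)$, and apply \eqref{e:smoothtest} and Lemma~\ref{l:tail} to the two parts:
\[
\sum_{K\subset J}\mu_K\lesssim\mathscr T^2m_J+\sum_{\substack{R\subset J\\|R|^2<\pi(J)}}\frac{|R|^2w(R)}{w(J)^2}
\lesssim\mathscr T^2m_J+\frac{\pi(J)}{w(J)}=(\mathscr T^2+1)m_J .
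\]

\subsection{The Layers}
Cubes with $\pi(J)=0$ contribute nothing to the other two terms of \eqref{e:split}, since then $\chi_J\sigma=0$ or $w(R)=0$. Divide the remaining cubes into layers
\[
\mathcal L_i=\{J\in\mathcal D\setminus\{J_0\}:4^{ni}<\pi(J)\le4^{n(i+1)}\},\qquad i\in\bbZ .
\]
Let $\mathcal M_i$ be the maximal cubes of $\mathcal L_i$. For $A\in\mathcal M_i$, let $\mathcal L(A)=\{J\in\mathcal L_i:J\subset A\}$. These collections are pairwise disjoint. If $J\in\mathcal L(A)$, then all cubes between $J$ and $A$ are in $\mathcal L(A)$. Since both factors of $\pi$ are monotone,
\begin{equation}\label{e:layer}
m_J\ge4^{-n}m_A,\qquad w(J)\ge4^{-n}w(A),\qquad J\in\mathcal L(A).
\end{equation}
Put $G(A)=\sup_{J\in\mathcal L(A)}|F_J-F_{A^{(1)}}|$. By \eqref{e:layer} and Lemma~\ref{l:averages}(1),
\begin{equation}\label{e:quasi}
\sum_i\sum_{A\in\mathcal M_i}G(A)^2m_A\lesssim\sum_i\sum_{A\in\mathcal M_i}\Bigl[\mathcal E(A^{(1)})+\sum_{K\in\mathcal L(A)}\mathcal E(K)\Bigr]\lesssim\|f\|_\sigma^2 .
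\end{equation}

\subsection{The Sum over Layers}
Let $(x,t)\in W_R$, with $l(R)=2^j$, and let $R\subset A\in\mathcal M_i$. The cubes of $\mathcal L(A)$ that contain $R$ form a chain, from a smallest cube $J'$ up to $A$. The sums of $d_J$ over upper segments of the chain are bounded by $G(A)$, and $\chi_J$ is monotone along it. Summing by parts over the chain,
\[
\Bigl|\sum d_J\chi_J\Bigr|\le G(A)\chi_A,\qquad
\Bigl|\sum d_J(\chi_{J_0}-\chi_J)\Bigr|\le2G(A)\mathbf 1_{\bbR^n\setminus2J'} .
\]
If $i<j$, the whole chain belongs to the first sum in \eqref{e:split}. As $|s_t|\lesssim t^{-n}$, its contribution to $\theta_t(f_R\sigma)(x)$ is $\lesssim G(A)m_A/|R|$. If $i\ge j$, the whole chain belongs to the second sum. By Lemma~\ref{l:tail} and \eqref{e:layer}, its contribution is $\lesssim G(A)|R|/w(A)$. Since $m_Aw(A)\simeq4^{ni}$, in both cases the bound is $\lesssim2^{-n|i-j|}u_i(x)$, where
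\[
u_i=\sum_{A\in\mathcal M_i}G(A)\Bigl[\frac{m_A}{w(A)}\Bigr]^{1/2}\mathbf 1_A .
\]
So the two sums in \eqref{e:split} contribute to the left side of \eqref{e:core} at most a constant times
\[
\sum_j\Bigl\|\sum_i2^{-n|i-j|}u_i\Bigr\|_w^2\lesssim\sum_i\|u_i\|_w^2\lesssim\|f\|_\sigma^2,
\]
by \eqref{e:quasi}. This proves \eqref{e:core}.

\section{The Elementary Estimate}\label{s:elem}

We prove \eqref{e:elem}. Since $f=f\chi_{J_0}$, we have $f-f_R=\sum_k(f-F_{R^{(k)}})\varphi_{R,k}$. Fix $(x,t)\in W_R$, put $J=R^{(k)}$, and let $b(y)=s_t(x,y)\varphi_{R,k}(y)$. On the support of $\varphi_{R,k}$ we have $t+|x-y|\simeq l(J)\simeq2^kt$. By \eqref{e:standard}, $|b|\lesssim2^{-k\alpha}|J|^{-1}\chi_J$, and
\[
|b(y)-b(y')|\lesssim\frac{2^{-k\alpha}}{|J|}\min\Bigl\{1,\frac{|y-y'|}t\Bigr\}^\alpha
\lesssim\frac{2^{-k\alpha/2}}{|J|}\Bigl[\frac{|y-y'|}{l(J)}\Bigr]^{\alpha/2}.
\]
Lemma~\ref{l:averages}(2) gives, for each fixed $k$,
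\[
\sum_R\bigl\|\theta\bigl((f-F_{R^{(k)}})\varphi_{R,k}\sigma\bigr)\bigr\|_{W_R}^2
\lesssim2^{-k\alpha}\sum_J\frac{\sigma(J^*)w(J)}{|J|^2}\,\mathcal E(J)\lesssim2^{-k\alpha}\mathscr A_2\|f\|_\sigma^2 .
\]
The square roots are summable in $k$. This proves \eqref{e:elem}, and with it the implication (2)$\Rightarrow$(1) of Theorem~\ref{t:main}.

\section{The Counterexample}\label{s:example}

We prove Theorem~\ref{t:example}, which contains the converse implication. Let $H$ be the real Hilbert space $L^2((0,\infty),dt/t)$, with norm $|\cdot|$, and let $U_rh(t)=h(t/r)$. For a kernel as in that theorem, put
\[
\Psi(z)=(s_t(z,0))_{t>0}\in H,\qquad T\mu=\Psi*\mu,
\]
so that $g_s(\mu)=|T\mu|$. For $r\in2^{\bbZ}$ we have $\Psi(rz)=r^{-n}U_r\Psi(z)$. By \eqref{e:symbol}, the kernel is standard with $\alpha=1/2$, and
\begin{equation}\label{e:Psi}
\begin{gathered}
|\Psi(z)|\lesssim|z|^{-n},\qquad|\nabla\Psi(z)|\lesssim|z|^{-n-1},\\
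|\mathbf 1_{t\le\tau}\Psi(z)|\lesssim\tau^{1/2}|z|^{-n-1/2},\qquad|\mathbf 1_{t>\tau}\Psi(z)|\lesssim\tau^{-n}.
\end{gathered}
\end{equation}
As $\psi$ has integral zero, $T$ maps $L^2(dx)$ to $L^2(dx;H)$, by Plancherel's theorem. The total mass of a measure $\mu$ is written $\|\mu\|$.

\subsection{The Kernel}
The failure of \eqref{e:moment} lets a distant measure, negligible for the $A_2$ condition, produce a fixed output.

\begin{lemma}\label{l:kernel}
There is a kernel of the form required in Theorem~\ref{t:example}, a unit vector $e\in H$, numbers $\epsilon_i\to0$, and finitely supported positive measures $\nu_i$, such that
\[
\dist(0,\supp\nu_i)\to\infty,\qquad\nu_i(B(0,r))\le\epsilon_ir^{2n}\ \text{ for all }r>0,
\]
and $T\nu_i(x)\to e$ for every $x\in\bbR^n$.
\end{lemma}

\begin{proof}
Any non-zero limit will do, since the $\nu_i$ can be multiplied by a constant. Fix a non-zero $\phi\in C_c^\infty(1,2)$ of integral zero, and put $e_0(t)=t^{-n}\phi(1/t)$. Fix $\zeta\in C_c^\infty(B(0,2))$, equal to $1$ on $B(0,1)$. For $k\ge2$ set
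\[
c_k=\min\{1,2^{2nk}\Phi(2^{k+1})\},\qquad\eta_k=\frac1{10k^2}.
\]
Since \eqref{e:moment} fails, $\sum c_k=\infty$.

\emph{The case $n\ge2$.} Let $v_k=(\cos\frac1k,\sin\frac1k,0,\dots,0)$. The balls $B(\pm v_k,2\eta_k)$ are pairwise disjoint. With $\zeta_k(x)=\phi(|x|)\,\zeta\bigl((x/|x|-v_k)/\eta_k\bigr)$, define
\begin{equation}\label{e:psi}
\psi(x)=\sum_{k\ge2}c_k2^{-2nk}\bigl[\zeta_k(2^{-k}x)-\zeta_k(-2^{-k}x)\bigr],\qquad
\nu_i=\frac1{L_i}\sum_{k=i}^{i'}2^{2nk}\delta_{-2^kv_k},
\end{equation}
where $i'$ is chosen so that $L_i:=\sum_{k=i}^{i'}c_k\ge i$. The function $\psi$ is odd, has majorant $\Phi$, and satisfies \eqref{e:symbol}. Also $\nu_i(B(0,r))\le2r^{2n}/i$. For fixed $x$ and large $k$, the direction of $x+2^kv_k$ is within $\eta_k$ of $v_k$, so only one term of $\psi$ meets that ray. Hence, for large $i$,
\[
T\nu_i(x)(t)=\frac1{L_i}\sum_{k=i}^{i'}c_k\,t^{-n}\phi\bigl(|2^{-k}x+v_k|/t\bigr),
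\]
and this tends to $e_0$ in $H$.

\emph{The case $n=1$, with dyadic scales.} Use \eqref{e:psi} with $v_k=1+1/k$ and $\zeta_k(x)=\zeta((x-v_k)/\eta_k)$. The intervals $B(v_k,2\eta_k)$ are disjoint subsets of $(1,2)$, so all their dilates by powers of $2$ are disjoint. Hence $T\nu_i(x)=\mathbf 1_{[1,2)}$ for fixed $x$ and large $i$.

\emph{The case $n=1$, with $r^2\Phi(r)$ unbounded.} Let $R_0=1$, and choose $R_j\ge2^jj!\,R_{j-1}$ with $j!\le\min\{\log R_j,R_j^2\Phi(2R_j)\}$. Set
\[
\psi(x)=\sum_{j\ge1}\frac{j!}{R_j^2}\,\phi\Bigl(\frac x{R_j}\Bigr)-\phi(-x),\qquad
\nu_i=\frac{R_i^2}{i!}\Bigl[\delta_{-R_i}+\sum_{1\le j<i}\frac{j!}{R_j^2}\,\delta_{R_i/R_j}\Bigr].
\]
Again $\psi$ is as required. Consider the contribution of the atom at $-R_i$ to $T\nu_i(0)$. The term $j=i$ of $\psi$ gives $e_0$. A term $j<i$ is cancelled exactly by the atom at $R_i/R_j$. A term $j>i$ has norm at most $2^{-j}|e_0|$. So $T\nu_i(0)\to e_0$. Finally $\int y^{-2}d\nu_i=(1+\sum_{1\le j<i}j!)/i!\to0$. This gives the growth bound, and by \eqref{e:Psi} it gives $T\nu_i(x)-T\nu_i(0)\to0$.
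\end{proof}

For fixed $x$ and large $i$ we also have, for all functions $\varphi$,
\begin{equation}\label{e:annuli}
|T(\varphi\nu_i)(x)|^2\lesssim\epsilon_i\int\varphi^2\,d\nu_i .
\end{equation}
Indeed, at height $t$ the annulus $A_j=\{2^j\le|y|<2^{j+1}\}$ contributes at most a constant times $\min\{t2^{-j},2^j/t\}^{1/2}\,2^{-jn}\int_{A_j}|\varphi|\,d\nu_i$. Here $2^{-jn}\int_{A_j}|\varphi|\,d\nu_i\lesssim\epsilon_i^{1/2}\|\varphi\mathbf 1_{A_j}\|_{\nu_i}$, and Young's inequality gives \eqref{e:annuli}. Taking $\varphi=1$ shows that $\|\nu_i\|\to\infty$.

\subsection{Systems}
Fix an integer $d\ge1$. The plan is to make $d$ different pieces of $\sigma$ produce the same output at the same place. Each time a piece is used, it spends only a small fraction of what the testing condition allows, so it must be used many times. The function $\beta$ below records the fraction spent so far.

A \emph{pair} $(\sigma,w)$ consists of two finitely supported weights with disjoint supports. A \emph{system} $B=(\sigma,w,f,\beta)$ is a pair with two functions $f>0$ and $0<\beta\le1$ on $\supp\sigma$. Let $\lambda(B)$ be the best constant in
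\[
\|T(\varphi\sigma)\|_w^2\le\lambda(B)\int(1+\beta)|\varphi|^{3/2}\,d\sigma,\qquad-1\le\varphi\le1 .
\]
Let $\Lambda(B)$ be the set of values of $\beta$ which are less than $1/2$, and put
\[
p(B)=\int\langle T(f\sigma),e\rangle\,dw,\qquad
\Pi(B)=\|T(f\sigma)\|_w^2-\frac d2\int\beta f^2\,d\sigma .
\]

\begin{definition}\label{d:rank}
For $0\le m\le d$, a system $B$ has \emph{rank $m$} if
\[
\|w\|=1,\quad\mathscr A_2(B)<1,\quad\lambda(B)<2,\quad p(B)\ge\frac m2,\quad\Pi(B)\ge q_m:=-\frac{m(d-m)}2 .
\]
\end{definition}

The system with $\sigma=0$ and $w=\delta_0$ has rank $0$. We seek a system of rank $d$ with $\Lambda=\emptyset$.

Let $\xi,\mu,\gamma>0$, with $r=(\xi\mu)^{1/2n}\in2^{\bbZ}$. A \emph{copy of $B$ with parameters $(\xi,\mu,\gamma)$} is obtained by pushing $B$ forward under a map $x\mapsto x_0+rx$, and multiplying $\sigma,w,f$ by $\xi,\mu,\gamma$ respectively. Then $T(f\sigma)$ is replaced by $\gamma(\xi/\mu)^{1/2}U_rT(f\sigma)$. So $\mathscr A_2$, $\lambda$ and $\Lambda$ are unchanged, and $\Pi$ is multiplied by $\gamma^2\xi$.

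\subsection{Some Lemmas}
The first lemma says that small clusters act independently of their surroundings.

\begin{lemma}\label{l:insert}
Let $(\sigma,w)$ be a pair with $\mathscr A_2\le1$, and $Z$ a set of its atoms. Form $(\sigma',w')$ by replacing each $z\in Z$ with a pair $(\sigma_z,w_z)$ supported in $B(z,\epsilon)$. If $z$ is an atom of $\sigma$, assume $\|\sigma_z\|=\sigma\{z\}$ and $\|w_z\|\le\epsilon$. If $z$ is an atom of $w$, assume $\|w_z\|=w\{z\}$ and $\|\sigma_z\|\le\epsilon$. Given $\varphi\in L^2(\sigma')$, let $\bar\varphi$ be the $\sigma_z$-mean of $\varphi$ at $z\in Z\cap\supp\sigma$, and $\varphi$ at the other atoms of $\sigma$. Then, as $\epsilon\to0$,
\begin{gather*}
\|T(\varphi\sigma')\|_{w'}=\Bigl[\|T(\bar\varphi\sigma)\|_w^2+\sum_{z\in Z}\|T(\varphi\sigma_z)\|_{w_z}^2\Bigr]^{1/2}+o(1)\|\varphi\|_{\sigma'},\\
\mathscr A_2(\sigma',w')\le\max\bigl\{\mathscr A_2(\sigma,w)+o(1),\ \max_z\mathscr A_2(\sigma_z,w_z)\bigr\}.
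\end{gather*}
The terms $o(1)$ are uniform, given upper bounds for $\#Z$, $\|\sigma\|$, $\|w\|$, and a lower bound for the distance from each point of $Z$ to the other atoms.
\end{lemma}

\begin{proof}
Take $\|\varphi\|_{\sigma'}=1$. The clusters placed at atoms of $w$ have $\int|\varphi|\,d\sigma_z\le\epsilon^{1/2}$, and $\Psi$ is bounded and Lipschitz away from the origin. So $T(\varphi\sigma')=T(\bar\varphi\sigma)+o(1)$ at atoms of $w$ outside $Z$. On $\supp w_z$, write $T(\varphi\sigma')=T(\varphi\sigma_z)+v$, where $v$ is bounded. If $z$ is an atom of $\sigma$, then $\|v\|_{w_z}=o(1)$. If $z$ is an atom of $w$, then $v=T(\bar\varphi\sigma)(z)+o(1)$. In that case apply \eqref{e:Psi} with $\tau=\epsilon^{1/4n}$. Up to errors $o(1)$, the vector $v$ is supported in $t>\tau$, and $T(\varphi\sigma_z)$ in $t\le\tau$. The first assertion follows.

For the second, only cubes $I$ that meet a cluster and also an atom outside that cluster need attention. Their side lengths are bounded below. Enlarge $I$ by $\epsilon$ on every side, to get $I^+$. Then $|I^+|=(1+o(1))|I|$, while $\sigma'(I)\le\sigma(I^+)+\epsilon\#Z$ and $w'(I)\le w(I^+)+\epsilon\#Z$.
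\end{proof}

The second lemma concerns arrays. Its constants do not depend on the size of the array.

\begin{lemma}\label{l:array}
Let $h\in2^{\bbZ}$. For finitely many $j\in\bbZ^n$, let $(\sigma_j,w_j)$ be a pair supported in $B(hj,h/4)$, with total masses $\sigma_*$ and $w_*$. Put $\sigma=\sum\sigma_j$ and $w=\sum w_j$. Then
\[
\sum_i\Bigl\|\sum_{j\ne i}T(\varphi\sigma_j)\Bigr\|_{w_i}^2\lesssim\frac{\sigma_*w_*}{h^{2n}}\|\varphi\|_\sigma^2,
\]
and $\sigma(I)w(I)\lesssim\sigma_*w_*h^{-2n}|I|^2$ for every cube $I$ that meets two of the balls.
\end{lemma}

\begin{proof}
By scaling, take $h=1$. Replacing $\Psi(x-y)$ by $\Psi(i-j)$ makes a summable error $O(|i-j|^{-n-1})$. So it is enough that the matrix $\mathbf 1_{i\ne j}\Psi(i-j)$ maps $\ell^2$ to $\ell^2(H)$. The same replacement deduces this from the $L^2(dx)$ bound for $T$, applied to $\sum_ja_j\mathbf 1_{B(j,1/4)}$ and to its individual terms. A cube $I$ that meets two balls meets $O(|I|)$ of them, which gives the last claim.
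\end{proof}

\subsection{Adding a Piece of $\sigma$}
In the next lemma a bar denotes the mean with respect to $\sigma_\Gamma$. The terms containing $b$ will allow $\Gamma_b$ to be substituted for an atom at which $\beta=b$.

\begin{lemma}\label{l:add}
Let $1\le m\le d$, and let $C$ have rank $m-1$. There are $0<\delta\le1/2$, $0<\lambda'<2$, and systems $\Gamma_b=(\sigma_\Gamma,w_C,f_\Gamma,\beta_b)$, $0\le b\le1/2$, with $\Lambda(\Gamma_b)\subset\Lambda(C)\cup\{b+\delta\}$ and $\mathscr A_2(\Gamma_b)<1$, such that for $|\varphi|\le1$,
\begin{gather}
\|T(\varphi\sigma_\Gamma)\|_{w_C}^2\le\lambda'\Bigl\{\int(1+\beta_b)|\varphi|^{3/2}d\sigma_\Gamma-(1+b)\|\sigma_\Gamma\|\,|\bar\varphi|^{3/2}\Bigr\},\label{e:add1}\\
p(\Gamma_b)\ge\frac m2+\frac14,\qquad\Pi(\Gamma_b)+\frac d2\,b\,\|\sigma_\Gamma\|\,\bar f_\Gamma^{\,2}\ge q_m+\frac14.\label{e:add2}
\end{gather}
In particular, $\Gamma_0$ has rank $m$.
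\end{lemma}

\begin{proof}
Let $\nu=a\nu_i$, $\sigma_\Gamma=\sigma_C+\nu$ and $\delta=a^2/\|\nu\|$. On $\supp\sigma_C$ keep $f_C$ and $\beta_C$. On $\supp\nu$ set $f_\Gamma=1/a$ and $\beta_b=b+\delta$. We take $a$ large, and then $i$ large depending on $a$, and $o(1)$ refers to this choice. Thus $\delta=o(1)$. A cube that meets both $\supp w_C$ and $\supp\nu$ is large, and its $A_2$ ratio is $\lesssim\|\sigma_C\||I|^{-2}+a\epsilon_i=o(1)$. So $\mathscr A_2(\Gamma_b)<1$.

On $\supp w_C$ we have $T(f_\Gamma\sigma_\Gamma)=T(f_C\sigma_C)+e+o(1)$, so $p(\Gamma_b)=p(C)+1+o(1)$. Moreover,
\[
\int\beta_bf_\Gamma^2\,d\nu=\frac{b\|\nu\|}{a^2}+1,\qquad
\|\sigma_\Gamma\|\,\bar f_\Gamma^{\,2}\ge\frac{\|\nu\|^2}{a^2\|\sigma_\Gamma\|}\ge\frac{\|\nu\|-\|\sigma_C\|}{a^2}.
\]
Hence the second quantity in \eqref{e:add2} is at least
\[
\Pi(C)+2p(C)+1-\tfrac d2-o(1)\ge q_{m-1}+m-\tfrac d2-o(1)=q_m+\tfrac12-o(1).
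\]
This proves \eqref{e:add2}.

For \eqref{e:add1}, let $\vartheta$ be the $\nu$-mean of $\varphi$, and put
\[
X=\int(1+\beta_C)|\varphi|^{3/2}d\sigma_C,\qquad Y=a^2|\vartheta|^{3/2},\qquad V=\int\bigl(|\varphi|^{3/2}-|\vartheta|^{3/2}\bigr)d\nu .
\]
Uniform convexity of $|x|^{3/2}$ on $[-1,1]$ gives $V\gtrsim\int(\varphi-\vartheta)^2d\nu$. So, by \eqref{e:annuli},
\[
\|T(\varphi\sigma_\Gamma)\|_{w_C}\le(\lambda(C)X)^{1/2}+(1+o(1))\,a|\vartheta|+o(1)V^{1/2}.
\]
Here $a^2\vartheta^2\le Y$. Since $X\le2\|\sigma_C\|$, the cross term satisfies
\[
X^{1/2}a|\vartheta|=a^{-1/3}X^{1/2}Y^{2/3}\le a^{-1/3}(2\|\sigma_C\|)^{1/6}(X+Y).
\]
Thus the left side of \eqref{e:add1} is at most $(\max\{\lambda(C),1\}+o(1))(X+Y+V)$.

On the right side, use $(x+y)^{3/2}\le(1+u)^{1/2}x^{3/2}+(1+1/u)^{1/2}y^{3/2}$ with $u=a/\|\nu\|\le1$. With H\"older's inequality, this gives
\begin{align*}
\|\sigma_\Gamma\|\,|\bar\varphi|^{3/2}&\le\|\nu\|^{-1/2}\Bigl(\|\nu\||\vartheta|+\int|\varphi|\,d\sigma_C\Bigr)^{3/2}\\
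&\le\|\nu\||\vartheta|^{3/2}+\frac Ya+\Bigl[\frac{2\|\sigma_C\|}a\Bigr]^{1/2}X .
\end{align*}
As $\delta\|\nu\||\vartheta|^{3/2}=Y$, the term in braces in \eqref{e:add1} is at least $(1-o(1))(X+Y+V)$. So any $\lambda'$ strictly between $\max\{\lambda(C),1\}$ and $2$ will do.
\end{proof}

\subsection{Using the Pieces Again}
This is the main step. All atoms at which $\beta=b$ are used once more, and all at the same scale.

\begin{lemma}\label{l:again}
Let $m$, $C$ and $\delta$ be as in Lemma~\ref{l:add}. If $B$ has rank $d$ and $b\in\Lambda(B)$, there is a system $B'$ of rank $m$ with
\[
\Lambda(B')\subset\bigl(\Lambda(B)\setminus\{b\}\bigr)\cup\Lambda(C)\cup\{b+\delta\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: atoms are replaced by arrays.} Write $B=(\sigma,w,f,\beta)$, and let $Z=\{y:\beta(y)=b\}$. For $y\in Z$ put
\[
\xi_y=\sigma\{y\}/\|\sigma_\Gamma\|,\qquad\gamma_y=f(y)/\bar f_\Gamma,\qquad\kappa_y=\gamma_y^2\xi_y .
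\]
Take $\epsilon$ small, and then $c$ large. Choose $\mu_y>0$ so that $|c^2\mu_y-\kappa_y|\le\epsilon$ and $(\xi_y\mu_y)^{1/2}$ is a dyadic rational. Put $\mu=\sum_y\mu_y$.

For all small $r\in2^{\bbZ}$, the numbers $M_y=r^{-n}(\xi_y\mu_y)^{1/2}$ are integers. Replace $y$ by an \emph{array} of $M_y$ copies of $\Gamma_b$, with parameters $(\xi_y/M_y,\mu_y/M_y,\gamma_y)$. Every copy has dilation factor $r$. Place them at distinct points of $(y+h\bbZ^n)\cap B(y,\epsilon/2)$, where $h\in2^{\bbZ}$, $h\le\epsilon$ and $h\simeq\epsilon M_y^{-1/n}$. The array has $\sigma$-mass $\sigma\{y\}$ and $w$-mass $\mu_y$, and the mean of $f$ over it is $f(y)$. Call the resulting system $D_r$.

We have $r/h\simeq(\xi_y\mu_y)^{1/2n}/\epsilon$, and the constant $\sigma_*w_*h^{-2n}$ of Lemma~\ref{l:array} is comparable to $\sigma\{y\}\mu_y\epsilon^{-2n}$. These quantities, and $\mu_y$, tend to zero as $c\to\infty$, uniformly in $r$. So Lemmas~\ref{l:insert} and~\ref{l:array} both apply. Up to an error $o(1)\|\varphi\|_{L^2}$, uniform in $r$, the norm of the output of $\varphi$ in $D_r$ is
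\begin{equation}\label{e:decouple}
\Bigl[\|T(\bar\varphi\sigma)\|_w^2+\sum_{\text{copies}}\|T(\varphi\sigma_{\rm copy})\|_{w_{\rm copy}}^2\Bigr]^{1/2}.
\end{equation}
The same lemmas give $\mathscr A_2(D_r)\le\max\{\mathscr A_2(B),\mathscr A_2(\Gamma_b)\}+o(1)$.

For $|\varphi|\le1$, estimate the first term of \eqref{e:decouple} by the definition of $\lambda(B)$, and the others by \eqref{e:add1}, using the common constant $\max\{\lambda(B),\lambda'\}$. By Jensen's inequality, the negative terms from the array at $y$ absorb the term $(1+b)\sigma\{y\}|\bar\varphi(y)|^{3/2}$. Since $\varphi^2\le|\varphi|^{3/2}$, we get $\lambda(D_r)\le\max\{\lambda(B),\lambda'\}+o(1)$.

Next take $\varphi=f$ in \eqref{e:decouple}. We have $f(y)^2\sigma\{y\}=\kappa_y\|\sigma_\Gamma\|\bar f_\Gamma^{\,2}$, and $\Pi(B)\ge0$. So \eqref{e:add2} gives
\[
\Pi(D_r)\ge\Pi(B)+\Bigl(q_m+\frac14\Bigr)\sum_y\kappa_y-o(1)\ge c^2\mu\Bigl(q_m+\frac15\Bigr).
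\]
For a system containing arrays of copies with dilation factor $r$, define
\[
p^*=\sum_{\text{arrays}}\int\langle T(f\sigma_{\rm array}),U_re\rangle\,dw_{\rm array}.
\]
By \eqref{e:add2} and Lemma~\ref{l:array},
\[
p^*(D_r)\ge\sum_y(\kappa_y\mu_y)^{1/2}\,p(\Gamma_b)-o(1)\mu^{1/2}\ge c\mu\Bigl(\frac m2+\frac15\Bigr).
\]

Now fix $\epsilon$ and $c$. Replace $D_r$ by its copy with parameters $\bigl(1+\mu,\frac1{1+\mu},\frac1{c(1+\mu)}\bigr)$, keeping the name. Then $\|w\|=1$, the arrays have total $w$-mass $u=\mu/(1+\mu)>0$, and
\[
\sup_r\mathscr A_2(D_r)<1,\quad\sup_r\lambda(D_r)<2,\quad\Pi(D_r)\ge u\bigl(q_m+\tfrac15\bigr),\quad p^*(D_r)\ge u\bigl(\tfrac m2+\tfrac15\bigr).
\]

\emph{Step 2: most of $w$ is moved into arrays.} Put $u_k=1-(1-u)^k$. By induction on $k$, we construct systems $B_{k,r}$, defined for all $r\in2^{\bbZ}$ small enough in terms of $k$, with these properties.
\begin{enumerate}
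\item $\|w\|=1$, $\ \sup_r\mathscr A_2(B_{k,r})<1$, and $\sup_r\lambda(B_{k,r})<2$.
\item $\Pi(B_{k,r})\ge u_k(q_m+\frac15)-\frac1{20}(1-2^{-k})$, and $p^*(B_{k,r})\ge u_k(\frac m2+\frac15)$.
\item Uniformly in $r$, the quantities $\|\sigma\|$, $\|f\|_\sigma$ and the diameter of the system are bounded, and each array is at a distance bounded below from the rest of $\sigma$.
\end{enumerate}
Start with $\sigma=0$, $w=\delta_0$. To form $B_{k+1,r}$, take a small $\rho\in2^{\bbZ}$, independent of $r$. In $D_r$, replace each atom $z$ of $w$ outside the arrays by a copy of $B_{k,r/\rho}$ with parameters $(\rho^{2n}/w\{z\},\,w\{z\},\,w\{z\}/\rho^n)$. This copy has dilation factor $\rho$, and both $\Pi$ and $p^*$ are multiplied by $w\{z\}$.

The atoms $z$ do not depend on $r$, are uniformly separated from all other atoms, and have total mass $1-u$. The new norm $\|f\|_\sigma$ is bounded independently of $\rho$ and $r$. So Lemma~\ref{l:insert} applies as $\rho\to0$, uniformly in $r$. It shows that $\mathscr A_2$ and $\lambda$ exceed the larger of their values for $D_r$ and $B_{k,r/\rho}$ by at most $o(1)$, and that
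\[
\Pi(B_{k+1,r})\ge\Pi(D_r)+(1-u)\Pi(B_{k,r/\rho})-o(1).
\]
Also $p^*(B_{k+1,r})=p^*(D_r)+(1-u)p^*(B_{k,r/\rho})$. As $u_{k+1}=u+(1-u)u_k$, properties (1)--(3) hold once $\rho$ is small.

\emph{Step 3: rescaling.} Fix $k$ with $u_k(\frac m2+\frac15)>\frac m2$. Then $u_k>\frac12$, and since $q_m\le0$, we have $\Pi(B_{k,r})\ge q_m$. By \eqref{e:Psi}, $\langle\Psi(z),U_re\rangle\to0$ as $r\to0$, uniformly for $|z|$ bounded below. By (3), therefore,
\[
\int\langle T(f\sigma),U_re\rangle\,dw=p^*(B_{k,r})+o(1)\ge\frac m2
\]
for small $r$. The copy $B'$ of $B_{k,r}$ with parameters $(r^{-2n},1,r^n)$ has rank $m$. Each of its $\sigma$-atoms is a copy of an atom of $\Gamma_b$, or of an atom of $B$ outside $Z$. This gives the claim about $\Lambda(B')$.
\end{proof}

\subsection{The Induction}
We prove the following statement by downward induction on $m=d,d-1,\dots,0$.

\smallskip
$(S_m)$ \emph{For every system $C$ of rank $m$, there is a system $B$ of rank $d$ with $\Lambda(B)\subset\Lambda(C)$.}
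\smallskip

The case $m=d$ is trivial. Assume $(S_m)$, let $C$ have rank $m-1$, and take $\delta$ and $\Gamma_b$ from Lemma~\ref{l:add}. Applying $(S_m)$ to $\Gamma_0$ gives $B^1$, of rank $d$, with $\Lambda(B^1)\subset\Lambda(C)\cup\{\delta\}$. Suppose that $B^j$ has rank $d$ and $\Lambda(B^j)\subset\Lambda(C)\cup\{j\delta\}$. If $j\delta\notin\Lambda(B^j)$, we are done. Otherwise, apply Lemma~\ref{l:again} with $b=j\delta$, and then $(S_m)$. This gives $B^{j+1}$, of rank $d$, with $\Lambda(B^{j+1})\subset\Lambda(C)\cup\{(j+1)\delta\}$. The process ends at the latest when $j\delta\ge1/2$. This proves $(S_{m-1})$.

By $(S_0)$, there is a system $(\sigma_d,w_d,f_d,\beta_d)$ of rank $d$ with $\beta_d\ge1/2$ everywhere. As $p\ge d/2$, we have $\|f_d\|_{\sigma_d}>0$. Moreover $\mathscr A_2<1$, and for all sets $E$,
\[
\|T(\mathbf 1_E\sigma_d)\|_{w_d}^2\le4\sigma_d(E),\qquad\|T(f_d\sigma_d)\|_{w_d}^2\ge\frac d4\|f_d\|_{\sigma_d}^2 .
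\]

Finally, translate these systems, $d=1,2,\dots$, and let $\sigma=\sum\sigma_d$ and $w=\sum w_d$. Place each system so far from the earlier ones that the sums are locally finite, and that two further conditions hold. First, a cube meeting system $d$ and an earlier one has $|I|^2\ge d\sum_{k\le d}\|\sigma_k\|$. Second,
\[
\sum_{d\ne d'}\iint|\Psi(x-y)|^2\,d\sigma_d(y)\,dw_{d'}(x)\le1 .
\]
The first gives $\mathscr A_2(\sigma,w)\le1$. The second gives $\|g_s(\mathbf 1_E\sigma)\|_w\le3\sigma(E)^{1/2}$ for bounded Borel sets $E$. The functions $f_d$ show that $\mathcal G=\infty$. This completes the proofs of Theorems~\ref{t:example} and~\ref{t:main}.

\section{The Classical Square Functions}\label{s:classical}

Homogeneous terms in the tail can be removed by taking differences in $t$, at the cost of a constant factor in the square function.

\begin{proof}[Proof of Theorem~\ref{t:tails}]
Let $Uh(t)=h(t/2)$, and apply this operator in the variable $t$ to define
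\[
\tilde s=\prod_{j=1}^N(1-2^{a_j}U)\,s .
\]
The kernel $\tilde s_t$ is a linear combination of $s_t,s_{t/2},\dots,s_{t/2^N}$. So it is standard, and its testing constant is $\lesssim\mathscr T$. The product annihilates each $t^{a_j}$. By \eqref{e:tails} for $|x-y|\ge t$, and \eqref{e:standard} otherwise, $\tilde s$ has majorant $\Phi$. Thus Theorem~\ref{t:main} applies to $\tilde s$.

It remains to see that $g_s(f\sigma)\lesssim g_{\tilde s}(f\sigma)$ pointwise. Suppose that $|h(t)|\lesssim t^{-n}$, and let $\|h\|_\epsilon<\infty$ be its norm in $L^2((\epsilon,\infty),dt/t)$. For $a>0$,
\[
2^a\|h\|_\epsilon\le\|2^aUh\|_\epsilon\le\|h\|_\epsilon+\|(1-2^aU)h\|_\epsilon .
\]
So $\|h\|_\epsilon\le(2^a-1)^{-1}\|(1-2^aU)h\|_\epsilon$. Apply this $N$ times, starting from $h(t)=\theta_t(f\sigma)(x)$, and let $\epsilon\to0$.
\end{proof}

Suppose that $s_t(x,y)=k(x-y,t)$, where $k$ is smooth on $\bbR^{n+1}\setminus\{0\}$, homogeneous of degree $-n$, and zero at $t=0$. Then $s$ is standard, and Taylor's formula in $t$ gives \eqref{e:tails} with $N=n$, $a_j=j$ and $\Phi(r)=(1+r)^{-2n-1}$. This covers every kernel $t^{i+|\gamma|}\partial_t^i\partial_x^\gamma P_t$, and every finite vector of such kernels. It also covers the area integral of any aperture $A$, for which $k(x,t)$ is the function $z\mapsto t\nabla P_t(x+tz)$ in $L^2(B(0,A))$.

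With Lemma~\ref{l:A2}, we conclude that
\[
\mathcal G\simeq\mathscr A_2^{1/2}+\mathscr T
\]
for the classical $g$-function, for its vertical part $t\partial_tP_t$, for the area integral, and for every Schwartz function $\psi$ with $\psi(0)\ne0$. If the weights have no common point mass, the same holds for the horizontal part $t\nabla_xP_t$, and for every Schwartz function that vanishes identically on no ray from the origin.

\end{document}
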